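\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{On the Bray--Miao Estimate for the Capacity of a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bray and Miao which bounds the capacity of a surface by its area and its Willmore functional, including the case of equality. The second derivative test shows that the $L^2$ norm of the gradient of the capacitary potential on a level surface, as a function of the level, lies below a parabola. The estimate follows by comparing slopes at one endpoint. The proof uses no weak flow, monotone quantity, conformal deformation or asymptotic expansion.
\end{abstract}

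\section{Introduction}

The subject of this paper is the following theorem of Bray and Miao.

\begin{thm}[\cite{BM}] \label{main}
Let $(M^3,g)$ be complete and asymptotically flat, with scalar curvature $R\geq 0$ and with smooth connected boundary $\Sigma$. If $M$ is diffeomorphic to the complement of a bounded domain in $\R^3$, then the capacity, the area and the mean curvature of $\Sigma$ satisfy
\begin{equation} \label{est}
C_M(\Sigma,g)\leq \sqrt{\frac{|\Sigma|}{16\pi}}
\left(1+\sqrt{\frac{1}{16\pi}\int_\Sigma H^2}\,\right).
\end{equation}
Equality occurs exactly when $(M,g)$ is isometric to a Schwarzschild exterior
\begin{equation} \label{schw}
\left([r_0,\infty)\times S^2,\ \frac{dr^2}{1-2m/r}+r^2d\sigma^2\right),
\qquad m\in\R,\quad r_0>0,\quad r_0\geq 2m,
\end{equation}
with $d\sigma^2$ the round metric of curvature $1$.
\end{thm}

The terms in the statement have the following meaning.

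\begin{df}
The {\bf capacity} $C_M(\Sigma,g)$ is the infimum of $\frac{1}{4\pi}\int_M|\nabla\phi|^2$ among locally Lipschitz functions with $\phi|_\Sigma=0$ and $\phi\to1$ at infinity. The manifold is {\bf asymptotically flat} if, outside a compact set, it is an exterior region of $\R^3$ on which $\partial^j(g-g_{\mathrm{Eucl}})=O(|x|^{-1-j})$ for $j=0,1,2$.
\end{df}

The proof in \cite{BM} rests on the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. Miao \cite{Miao} later gave a proof by harmonic functions, building on \cite{Stern, MW, AMO}. It combines a monotone quantity, the expansion of the potential at infinity, and a one-parameter family of conformal deformations. Xia, Yin and Zhou \cite{XYZ} and Chen and Fu \cite{CF} replace the deformations by a family of monotone quantities; see also Oronzio \cite{O1}. These proofs by potential theory are the closest to ours.

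Here is the idea of our argument. Let $u$ be the harmonic function which is $1$ on $\Sigma$ and $0$ at infinity, and put
$$ z(t)=\left(\frac{1}{4\pi}\int_{\{u=t\}}|\nabla u|^2\right)^{1/2}. $$
A known calculation with the formulas of Bochner and Gauss--Bonnet can be written as
$$ (z')^2-2zz''\leq 1 . $$
For a quadratic polynomial, the expression on the left is the {\em discriminant}. So a parabola of discriminant greater than $1$ cannot touch the graph of $z$ from above. This forces $z$ to lie below $t(1-t)+z(1)t^2$, which has discriminant $1$ and the same end values as $z$. Comparing slopes at $t=1$ gives $2z(1)\leq 1+z'(1)$, and the Cauchy--Schwarz inequality turns this into (\ref{est}). Critical values of $u$ cause little trouble, because the differential inequality survives mollification of $z^2$.

Section \ref{level} recalls, with proof, the known calculation on a regular level surface. Section \ref{capacity} contains the comparison argument and proves a more general theorem, from which Theorem \ref{main} follows. Section \ref{earlier} relates the argument to the earlier ones. Only textbook results are used without proof.

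\section{Level surfaces of the capacitary potential} \label{level}

The material of this section is not new. Identity (\ref{stern}) is due to Stern \cite{Stern}. The function $w$ and the use of the Cauchy--Schwarz inequality below come from Munteanu and Wang \cite{MW}, and (\ref{odew}) appears in other variables in the work of Colding and Minicozzi \cite{CM}.

Let $(M^3,g)$ be connected and noncompact, with compact smooth boundary $\Sigma\neq\emptyset$. Suppose that $u\in C^\infty(M)$ satisfies
\begin{equation} \label{pot}
\Delta u=0,\qquad u|_\Sigma=1,\qquad u\to0\ \text{ and }\ |\nabla u|\to0\ \text{ at infinity}.
\end{equation}
Write $f=|\nabla u|$ and $\Sigma_t=\{u=t\}$. By the maximum principle, $u:M\to(0,1]$ is proper and $\Sigma_1=\Sigma$. The regular values form an open subset of $(0,1]$. It contains $1$ by Hopf's lemma and has full measure by Sard's theorem.

Where $f>0$, let $A$, $H$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level surfaces, with normal $\nu=-\nabla u/f$. The equation $\operatorname{div}(f\nu)=0$ says that $\langle\nabla f,\nabla u\rangle=Hf^2$. Splitting the Hessian into tangential and normal parts gives $|\nabla^2u|^2=f^2|A|^2+|\nabla^\top f|^2+|\nabla f|^2$, so Bochner's formula reads
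$$ f\Delta f=f^2|A|^2+|\nabla^\top f|^2+f^2\,\Ric(\nu,\nu). $$
Inserting the Gauss equation $2\,\Ric(\nu,\nu)=R-2K+H^2-|A|^2$, we get
\begin{equation} \label{stern}
\frac{\Delta f}{f}=\frac34H^2-K+Q,\qquad
Q=\frac R2+\frac{|A^\circ|^2}{2}+\frac{|\nabla^\top f|^2}{f^2},
\end{equation}
where $A^\circ$ is the trace-free part of $A$.

The flux $C=\frac1{4\pi}\int_{\Sigma_t}f$ is the same for all regular $t$. By the co-area formula and Dirichlet's principle,
$$ C=\frac1{4\pi}\int_M|\nabla u|^2=C_M(\Sigma,g). $$
On the set of regular values, define the smooth positive functions
$$ w(t)=\frac1{4\pi}\int_{\Sigma_t}f^2,\qquad z(t)=\sqrt{w(t)} . $$
Since $w(t)\leq C\max_{\Sigma_t}f$, we have
\begin{equation} \label{zero}
w(t)\to0\quad\text{as }t\to0 .
\end{equation}
The fluxes of $f\nabla u$ and $\nabla f$ through $\Sigma_t$, in the direction of $\nabla u$, are $\int_{\Sigma_t}f^2$ and $\int_{\Sigma_t}Hf$. Their divergences are $Hf^2$ and $\Delta f$. Hence the divergence theorem and the co-area formula give
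\begin{equation} \label{der}
w'=\frac1{4\pi}\int_{\Sigma_t}Hf,\qquad
w''=\frac1{4\pi}\int_{\Sigma_t}\frac{\Delta f}{f}.
\end{equation}
In particular, by the Cauchy--Schwarz inequality,
\begin{equation} \label{cs}
4(z')^2=\frac{(w')^2}{w}\leq\frac1{4\pi}\int_{\Sigma_t}H^2 .
\end{equation}

\begin{lem} \label{regular}
If $R\geq0$ and $t$ is a regular value with $\chi(\Sigma_t)\leq2$, then at $t$
\begin{equation} \label{odew}
w''\geq\frac34\,\frac{(w')^2}{w}-1,
\end{equation}
or equivalently $(z')^2-2zz''\leq1$. If equality holds, then $\chi(\Sigma_t)=2$, and on $\Sigma_t$ we have $Q=0$ and $H=fw'/w$.
\end{lem}

\begin{proof}
Integrate (\ref{stern}) over $\Sigma_t$ and use (\ref{der}), (\ref{cs}), $Q\geq0$ and $\int_{\Sigma_t}K=2\pi\chi(\Sigma_t)\leq4\pi$. Equality in (\ref{cs}) means that $H/f$ is constant, and by (\ref{der}) the constant is $w'/w$.
\end{proof}

\section{Estimate of the capacity} \label{capacity}

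We prove (\ref{est}) under hypotheses which involve only the potential.

\begin{thm} \label{general}
Let $(M^3,g)$ be connected and noncompact, with $R\geq0$ and with compact, connected, smooth boundary $\Sigma$. Suppose that (\ref{pot}) has a solution whose regular level surfaces satisfy $\chi(\Sigma_t)\leq2$. Then (\ref{est}) holds, with equality exactly when $(M,g)$ is isometric to one of the manifolds (\ref{schw}).
\end{thm}

Inequality (\ref{odew}) does not involve $t$ explicitly, and its right side is convex in $(w,w')$. This lets us replace $w$ by a function which is smooth on a whole interval.

\begin{lem} \label{smooth}
In the setting of Theorem \ref{general}, let $0<\delta<1$, and let $\rho\in C_c^\infty(0,\delta)$ be nonnegative with integral $1$. Then
$$ w_\rho(s)=\int\rho(t-s)\,w(t)\,dt=\frac1{4\pi}\int_M\rho(u-s)f^3 $$
is smooth and positive and satisfies (\ref{odew}) on all of $[0,1-\delta]$.
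\end{lem}

\begin{proof}
The two expressions agree by the co-area formula. The first is positive and the second is smooth in $s$. The function $\varphi=\rho(u-s)$ has compact support in the interior of $M$, and $\Delta\varphi=\rho''(u-s)f^2$. Thus
$$ 4\pi w_\rho'(s)=-\int_M\langle\nabla\varphi,f\nabla u\rangle,\qquad
4\pi w_\rho''(s)=\int_Mf\Delta\varphi . $$
The field $f\nabla u$ is $C^1$, with zero divergence where $f=0$, so the first integral can be integrated by parts. For the second, take $f_\epsilon=\sqrt{f^2+\epsilon}$, as in the usual proof of Kato's inequality and in \cite{Stern}. Bochner's formula and $|\nabla f_\epsilon|\leq|\nabla^2u|$ give
$$ \Delta f_\epsilon=\frac{|\nabla^2u|^2-|\nabla f_\epsilon|^2+\Ric(\nabla u,\nabla u)}{f_\epsilon}\geq-|\Ric|\,f . $$
This lower bound is independent of $\epsilon$ and vanishes where $f=0$. By Fatou's lemma,
$$ \int_Mf\Delta\varphi=\lim_{\epsilon\to0}\int_M\varphi\,\Delta f_\epsilon\geq\int_{\{f>0\}}\varphi\,\Delta f . $$
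Almost every $t$ is regular, so the co-area formula and (\ref{der}) now yield
$$ w_\rho'(s)=\int\rho(t-s)\,w'(t)\,dt,\qquad
w_\rho''(s)\geq\int\rho(t-s)\,w''(t)\,dt . $$
By Lemma \ref{regular} and the Cauchy--Schwarz inequality,
\[ w_\rho''(s)+1\geq\frac34\int\rho(t-s)\,\frac{w'(t)^2}{w(t)}\,dt
\geq\frac34\,\frac{w_\rho'(s)^2}{w_\rho(s)} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $k=z(1)$ and
$$ p(t)=t(1-t)+kt^2 . $$
Then $p>0$ on $(0,1]$, $p(1)=k$, and $(p')^2-2pp''=1$. We claim that
\begin{equation} \label{below}
z(t)\leq p(t)\quad\text{for every regular value }t<1 .
\end{equation}

Take $\delta>0$ so small that $1-\delta$ is a regular value greater than $t$. Put $z_\rho=\sqrt{w_\rho}$ and $q(s)=p(s+\delta)$, and let $\lambda$ be the maximum of $z_\rho/q$ on $[0,1-\delta]$. If the maximum is attained at an interior point, then $z_\rho=\lambda q$, $z_\rho'=\lambda q'$ and $z_\rho''\leq\lambda q''$ at that point, and Lemma \ref{smooth} gives
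$$ 1\geq(z_\rho')^2-2z_\rho z_\rho''\geq\lambda^2\big((q')^2-2qq''\big)=\lambda^2 . $$
In every case, therefore,
$$ \frac{z_\rho(t)}{p(t+\delta)}\leq
\max\left\{1,\ \frac{z_\rho(0)}{p(\delta)},\ \frac{z_\rho(1-\delta)}{k}\right\}. $$
Keep $\delta$ fixed and shrink the support of $\rho$ to $0$. Then $z_\rho(0)\to0$ by (\ref{zero}), while $z_\rho\to z$ at the regular values $t$ and $1-\delta$. Letting $\delta\to0$ afterwards proves (\ref{below}).

All values near $1$ are regular and $z(1)=p(1)$. So (\ref{below}) and (\ref{cs}) give
\begin{equation} \label{slope}
2k-1=p'(1)\leq z'(1)\leq\sqrt{\frac1{16\pi}\int_\Sigma H^2} .
\end{equation}
On the other hand, by the Cauchy--Schwarz inequality,
$$ C=\frac1{4\pi}\int_\Sigma f\leq 2k\,\sqrt{\frac{|\Sigma|}{16\pi}} . $$
Together these prove (\ref{est}).

\medskip

Suppose now that equality holds in (\ref{est}). Then it holds throughout (\ref{slope}), so $p'(1)=z'(1)\geq0$. Let $(a,1]$ be the largest interval of regular values containing $1$. On it, $y=p-z$ is nonnegative and $y(1)=y'(1)=0$. Subtracting $(p')^2-2pp''=1$ from $(z')^2-2zz''\leq1$ gives
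$$ 2z\,y''-(p'+z')\,y'+2p''\,y\leq0 . $$
By the strong maximum principle and Hopf's lemma in one variable, $y\equiv0$. (The sign of the coefficient of $y$ does not matter, since the minimum of $y$ is zero.)

Thus equality holds in Lemma \ref{regular} on $(a,1]$. The corresponding surfaces $\Sigma_t$ are diffeomorphic to $\Sigma$, hence connected. As $Q=0$, the function $f$ is constant on each of them, with value $w/C$. So on $\{u>a\}$,
\begin{equation} \label{rigid}
f=\frac{p(u)^2}{C},\qquad A^\circ=0,\qquad H=2f\,\frac{p'(u)}{p(u)} .
\end{equation}
If $a>0$, each point of $\Sigma_a$ is a limit of points of $\{u>a\}$, because $u$ has no interior local maximum. Then $f=p(a)^2/C>0$ on $\Sigma_a$, contrary to the choice of $a$. Hence $a=0$.

The flow of $\nabla u/f^2$ now identifies $M$ with $(0,1]\times\Sigma$, and $g=f^{-2}dt^2+g_t$. By (\ref{rigid}), $\partial_tg_t=-2A/f=-2(p'/p)\,g_t$. Therefore $g_t=r^2\gamma$, where $r=C/p(t)$ and $\gamma$ is a fixed metric. The functions $f$, $H$ and $\Delta f=(p^2)''(u)f^2/C$ depend only on $u$, so $\gamma$ has constant curvature by (\ref{stern}). Since $\chi(\Sigma)=2$ and $|\Sigma_t|=4\pi C/f=4\pi r^2$, the surface $(\Sigma,\gamma)$ is the unit sphere.

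The affine function $p'$ has $p'(0)=1$ and $p'(1)\geq0$, so it is positive on $(0,1)$. We may thus use $r\in[r_0,\infty)$ in place of $t$, where $r_0=C/k$. We find
$$ \frac{dt^2}{f^2}=\frac{dr^2}{(p')^2},\qquad
(p')^2=1+4(k-1)p=1-\frac{2m}{r},\qquad m=2(1-k)C . $$
In particular $r_0\geq2m$, and $g$ is the metric (\ref{schw}).

Conversely, on (\ref{schw}) the potential is $u=C\int_r^\infty s^{-2}(1-2m/s)^{-1/2}\,ds$, and the condition $u(r_0)=1$ gives
$$ C=\frac{r_0}{2}\left(1+\sqrt{1-2m/r_0}\right). $$
As $|\Sigma|=4\pi r_0^2$ and $H=\frac{2}{r_0}\sqrt{1-2m/r_0}$, this is equality in (\ref{est}).
\end{proof}

It remains to check the two hypotheses on the potential. Both verifications are standard; for the second, compare \cite{MW, AMO}.

\begin{prop} \label{hyp}
Under the assumptions of Theorem \ref{main}, problem (\ref{pot}) has a solution, and its regular level surfaces are connected.
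\end{prop}

\begin{proof}
For large $|x|$ we have $\Delta|x|^{-1/2}=-\frac14|x|^{-5/2}+O(|x|^{-7/2})<0$. With a multiple of $|x|^{-1/2}$ as a barrier, the harmonic functions equal to $1$ on $\Sigma$ and to $0$ on $\{|x|=j\}$ increase, as $j\to\infty$, to a harmonic function $u=O(|x|^{-1/2})$, smooth up to $\Sigma$. The interior gradient estimate on unit coordinate balls gives $|\nabla u|\to0$.

Regard $M$ as a subset of $\R^3$, and let $t<1$ be regular. By the maximum principle, every component of $\{u>t\}$ meets the connected surface $\Sigma$, and every component of $\{u<t\}$ is unbounded. The latter set contains the complement of a large ball. So both sets are connected. If $\Sigma_t$ had distinct components $S$ and $S'$, the two sets would be joined across $S'$, and $M\setminus S$ would be connected. But $S$ separates $\R^3$ by the Jordan--Brouwer theorem, and $M$ contains points on both sides of $S$.
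\end{proof}

A closed connected surface has $\chi\leq2$. Theorem \ref{general} and Proposition \ref{hyp} therefore prove Theorem \ref{main}.

\section{Relation to the earlier proofs} \label{earlier}

The inequality between the outer terms of (\ref{slope}) is due to Miao \cite{Miao}. The route to it in \cite{Miao}, revisited in \cite{XYZ, CF}, is the family of inequalities
\begin{equation} \label{family}
4\pi+\kappa\int_\Sigma Hf\geq\kappa(4-\kappa)\int_\Sigma f^2,\qquad\kappa>0,
\end{equation}
followed by a choice of $\kappa$. The most direct derivation of (\ref{family}) that we know \cite[Section 3]{CF} introduces, in our notation, the quantities
$$ \frac{4\pi t}{\kappa\omega}+\frac1{\omega^2}\int_{\Sigma_t}Hf
-\frac{4\omega-\kappa}{t\,\omega^3}\int_{\Sigma_t}f^2,
\qquad\omega=1+(\kappa-1)(1-t). $$
Their monotonicity is proved by completing a square modelled on the Schwarzschild potential. It is carried across critical values by two weighted regularization lemmas. Their limits as $t\to0$ are then computed from the asymptotic expansion of $u$ and of its first two derivatives.

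Our proof shares Section \ref{level}, Proposition \ref{hyp} and the integration of (\ref{rigid}) with those arguments. The steps just listed are replaced by Lemma \ref{smooth} and the second derivative test. Nothing in (\ref{family}) is lost: by (\ref{der}) and $z'(1)\geq2k-1$, its left side exceeds its right side by at least $4\pi(1-\kappa k)^2$.

On asymptotically flat manifolds, the bound (\ref{below}) can also be read off from \cite[Theorem 1.1(ii)]{CF}, which is deduced there from the monotonicity above. What we believe to be new is the direct proof of (\ref{below}) through the discriminant, and its use as the source of the boundary inequality.

Finally, the idea of assuming only that $u$ and $|\nabla u|$ tend to zero comes from the work of Colding and Minicozzi \cite{CM} on Green's functions. Their growth argument was adapted to minimal boundaries in \cite{O2}, and to boundaries with a pointwise condition on $H$ in \cite{CF2}. Theorem \ref{general} needs no condition on $H$. Quantities averaged against a bump function also appear in \cite{MY}, where they serve to treat continuous metrics.

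\end{document}
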